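\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\stat}[2]{\medskip\noindent\textbf{#1.} {\itshape #2}\medskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Oscillations of fixed-energy sandpiles on random networks emerge
with finite amplitude and diverging period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the deterministic fixed-energy sandpile on random networks show that the density of active nodes oscillates near the absorbing transition, and the onset has been described as a supercritical Hopf bifurcation. We prove that the oscillations exist in the thermodynamic limit on Erd\H{o}s--R\'enyi networks of any fixed mean degree $\langle k\rangle\ge 10$, which includes the main simulated case. In an interval of energy densities above the transition, the activity alternates forever between quiet periods and bursts in which a positive fraction of all nodes topple together. As the transition is approached, the mean activity vanishes continuously and the mean period diverges, while the amplitude stays bounded away from zero. The onset is therefore not a supercritical Hopf bifurcation. No mean-field approximation is used.
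\end{abstract}

\maketitle

\section{Introduction}

The Bak--Tang--Wiesenfeld (BTW) sandpile is the standard example of self-organized criticality \cite{Bak,Dhar}. Without driving and dissipation it becomes a fixed-energy sandpile (FES), whose control parameter is the number of grains per node \cite{Dickman}. Topplings die out at low density and persist at high density. Under parallel updating on a lattice, the time-averaged activity is observed to grow as a devil's staircase \cite{Bagnoli}.

Fazli and Azimi-Tafreshi simulated this model on random networks \cite{Fazli}. On an Erd\H{o}s--R\'enyi (ER) network with $10^4$ nodes and mean degree $10$, they located the absorbing transition at $5.51$ grains per node. Just above it, they found that the nodes topple in synchrony and the density of active nodes oscillates. They attributed the onset to a supercritical Hopf bifurcation. Collective oscillations have also been simulated in other sparse networks \cite{Kuperman,Luccioli}.

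In mathematics the model is called parallel chip-firing \cite{Bitar}. Levine reduced it to a circle map on the complete graph and proved a devil's staircase there \cite{Levine}. Kiss, Levine and T\'othm\'er\'esz extended the staircase to dense random graphs \cite{Kiss}. Wang and Lannan recently established the period-two plateau on every connected graph \cite{Wang}, as conjectured in Ref.~\cite{Ji}. These results do not settle what happens near the transition of a sparse network. Every finite system is eventually periodic, but its density of active nodes may still become constant as the size grows. To our knowledge, neither the oscillations of Ref.~\cite{Fazli} nor the continuity of the mean activity at their onset has been proved.

In this paper we prove both for ER networks of mean degree at least $10$, and we show that the oscillations are born with finite amplitude and infinite mean period. The mechanism is as follows. An active network can hold substantially more than one grain per edge only if many neighbors topple at nearly the same time. On a sparse random network this forces a positive fraction of all nodes to topple together. We show that the transition lies strictly above one grain per edge, a gap found numerically for regular trees of degree $4$ and $5$ by Fey, Levine and Wilson \cite{FLW}. The bursts therefore keep a finite height down to the transition. Since the mean activity tends to zero there, they must be separated by quiet periods.

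Section II defines the model and states the result. Section III treats the bursts, Sec.~IV bounds the transition point, and Sec.~V proves the slowing down and completes the proof. We conclude in Sec.~VI.

\section{The model}

Consider an ER network with $N$ nodes and edge probability $\kappa/N$, where $\kappa=\langle k\rangle\ge10$ is fixed. We place $\lfloor\epsilon N\rfloor$ grains independently and uniformly at random. Node $i$ has degree $k_i$, height $h_i(t)$ and initial height $h_i$. It is active if $h_i(t)\ge k_i$. In one time step every active node topples once, passing one grain to each neighbor. If $u_i(t)$ counts the topplings of $i$ before time $t$, then
\begin{equation}
h_i(t)=h_i+\sum_{j\sim i}\,[u_j(t)-u_i(t)] .
\label{height}
\end{equation}
By induction on $t$, every $u_i(t)$ is nondecreasing in the initial heights.

Small components can cycle trivially, so we define $\rho_N(t)$ as the number of active nodes in the giant component, divided by $N$. For fixed $t$ it converges in probability to a number $\rho(t)$ as $N\to\infty$, as recalled below. Let $a_-(\epsilon)$ and $a_+(\epsilon)$ be the lower and upper limits of the mean activity $t^{-1}\sum_{t'<t}\rho(t')$. Both are nondecreasing in $\epsilon$, and we define the transition point by
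\[
\epsilon_c=\sup\{\epsilon:\ a_-(\epsilon)=0\}.
\]

\stat{Theorem}{For every $\kappa\ge10$ there is a constant $A>0$, independent of $\epsilon$, with the following properties.
\begin{enumerate}
\item[(i)] The transition point satisfies $0.51\kappa\le\epsilon_c\le1.001\kappa$.
\item[(ii)] For each $\epsilon\in(\epsilon_c,2\kappa]$ there is a finite $T(\epsilon)$ such that any $T(\epsilon)$ consecutive time steps include one with $\rho(t)\ge A$.
\item[(iii)] The mean activity is continuous at the transition: $a_+(\epsilon)\to0$ as $\epsilon\downarrow\epsilon_c$.
\end{enumerate}}

To see that this gives oscillations, call a step \emph{quiet} if $\rho(t)\le A/2$ and a \emph{burst} if $\rho(t)\ge A$. Let $\nu(t)$ count the passages from a quiet step to the next burst that are completed by time $t$, each such burst being counted once. By (iii) there is $\delta_0>0$ such that $a_+\le A/4$ for $\epsilon_c<\epsilon<\epsilon_c+\delta_0$. Asymptotically at least half of the steps are then quiet, and by (ii) each is followed by a burst within $T(\epsilon)$ steps. On the other hand, bursts have upper frequency at most $a_+/A$. Hence, throughout this interval,
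\begin{equation}
0<\frac1{2T(\epsilon)}\le\liminf_{t\to\infty}\frac{\nu(t)}t
\le\limsup_{t\to\infty}\frac{\nu(t)}t\le\frac{a_+(\epsilon)}A .
\label{freq}
\end{equation}
Thus $\rho(t)$ oscillates with peak-to-trough amplitude at least $A/2$. The mean period is finite, and it diverges as $\epsilon\downarrow\epsilon_c$.

\subsection{Known tools}

From now on $\kappa/2\le\epsilon\le2\kappa$. Constants $C$ depend only on $\kappa$, and ``w.h.p.'' means with probability tending to one as $N\to\infty$.

\emph{Local limit} \cite{Hofstad,Aldous}. Seen from a random node, the system converges to a Galton--Watson tree with root $o$, Poisson($\kappa$) offspring and independent Poisson($\epsilon$) heights. Membership of the giant component converges jointly to the event $\II$ that the tree is infinite. Its probability is $1-q$, where $q=e^{-\kappa(1-q)}<10^{-4}$. In particular $\rho(t)=\PP(\II,\ o\text{ active at }t)$. Independent Poisson heights on the finite network give the same limit.

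The expected number of copies, at $o$, of a rooted tree with $n$ edges is $\kappa^n$ divided by its number of automorphisms. In such expectations, each node of the copy carries an independent Poisson($\kappa$) number of independent side branches (the Mecke formula). Also, if a property of a node holds at $o$, jointly with $\II$, with probability $p$, then
\begin{equation}
\PP(\II,\ \text{some node within distance $J$ of $o$ has the property})\le C\kappa^J\sqrt p .
\label{mt}
\end{equation}
This follows from the mass-transport principle and the Cauchy--Schwarz inequality, because the ball of radius $J$ has mean square size at most $C\kappa^{2J}$.

\emph{Robustness of the giant component} \cite{BJR}. For every $x>0$ there is $\theta>0$ such that w.h.p.\ every partition of the giant component into two parts, each with at least $xN$ nodes, cuts at least $\theta N$ edges.

\emph{Least action} \cite{Dhar,FLP}. Prescribe the toppling numbers outside a finite proper subset of a connected graph, and topple active nodes inside until none is left. The resulting toppling numbers do not depend on the order. They form the smallest nonnegative integer vector for which Eq.~(\ref{height}) makes all nodes of the subset inactive.

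\subsection{Two a priori bounds}

An active node never gains height, so $h_i(t)\le h_i+2k_i$. Since $\sum_i(h_i+2k_i)^2\le CN$ w.h.p., the Cauchy--Schwarz inequality shows that w.h.p., at all times,
\begin{equation}
\text{any set of $xN$ nodes holds at most $C\sqrt x\,N$ grains.}
\label{small}
\end{equation}
The inactive nodes hold at most $\sum_ik_i\simeq\kappa N$ grains. If $\rho(t)$ takes arbitrarily small values, it follows that $\epsilon(1-q)\le\kappa$. This proves the upper bound in (i).

Next we show that most nodes have toppled nearly equally often. Let $m_t$ be the smallest median of $u_o(t)$ given $\II$.

\stat{Lemma 1}{For each $\eta>0$ there is an integer $H(\eta)$, independent of $t$ and $\epsilon$, such that $\PP(\II,\,|u_o(t)-m_t|\ge H)\le\eta$.}

\pf We may assume $\eta<1/2$. Suppose that $y<z$ are integers and that $\{\II,\,u_o(t)\le y\}$ and $\{\II,\,u_o(t)\ge z\}$ both have probability at least $\eta/2$. It suffices to bound $z-y$.

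On the finite network let $\bar u$ be $u=u(t)$ truncated to $[y,z]$. Summing over edges and using Eq.~(\ref{height}),
\[
\sum_{ij}(\bar u_i-\bar u_j)^2\le\sum_{ij}(\bar u_i-\bar u_j)(u_i-u_j)
=\sum_i(\bar u_i-y)[h_i-h_i(t)]\le(z-y)\epsilon N .
\]
Robustness, applied to each set $\{u>l\}$ with $y\le l<z$, gives $\sum_{ij}|\bar u_i-\bar u_j|\ge(z-y)\theta N$ w.h.p., where $\theta$ depends only on $\eta$ and $\kappa$. There are at most $\kappa N$ edges w.h.p. The Cauchy--Schwarz inequality now gives $z-y\le2\kappa^2/\theta^2$. \epf

Since $u_o(t)\le t$, we have $\sum_{t'<t}\rho(t')=\EE[u_o(t);\II]\le m_t+H(\eta)+\eta t$ for every $\eta$. Therefore
\begin{equation}
a_+\le\limsup_{t\to\infty}m_t/t .
\label{median}
\end{equation}

\section{Emergence of synchronous bursts}

Here we show that the topplings cannot be spread thinly over time. We group nodes by their first toppling time, as in Ref.~\cite{Ji}, and sum one inequality per node at a time when that node is inactive, as in Ref.~\cite{Wang}. We then compare the result with the sparsity of the network.

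\stat{Lemma 2}{There is $A>0$ such that the following holds w.h.p.\ for each $\epsilon\in[0.51\kappa,2\kappa]$. In every time interval during which all but at most $2AN$ nodes of the giant component topple, there is a step with $\rho_N(t)>2A$.}

\pf Put $\alpha=2A$, and suppose that $[t_0,t_1]$ is such an interval with $\rho_N\le\alpha$ throughout. Let the giant component have $N_g$ nodes, $M_g$ edges and $E_g$ grains. W.h.p.\ $N_g\ge0.9999N$, $M_g\le0.5001\kappa N$ and $E_g\ge0.5099\kappa N$.

Let $\tau_i$ be the first toppling time of $i$ in the interval, with $\tau_i=t_1+1$ if there is none. Each layer of nodes with equal $\tau_i$ has size at most $\alpha N$. If $\tau_i>t_0$, node $i$ is inactive at time $\tau_i-1$. Since time $t_0$ it has lost nothing, and it has received a grain from each neighbor with $\tau_j\le\tau_i-2$. Hence
\[
h_i(t_0)\le\#\{j\sim i:\ \tau_j\ge\tau_i-1\}-1 .
\]
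Call an edge \emph{close} if $|\tau_i-\tau_j|\le1$. When we sum over $i$, close edges are counted twice and other edges once. Using Eq.~(\ref{small}) for the layer $\tau_i=t_0$, we obtain, for small $\alpha$,
\begin{equation}
\#\{\text{close edges}\}\ge E_g-M_g+N_g-C\sqrt\alpha\,N\ge1.05N .
\label{close}
\end{equation}

Merge consecutive layers into blocks with between $\alpha N$ and $2\alpha N$ nodes, except that the last block may be smaller. There are at most $(3/\alpha)^N$ ways to assign each node to a block or to the outside of the giant component. For a fixed assignment, at most $3\alpha N^2$ pairs of nodes lie in equal or consecutive blocks. The probability that $1.05N$ or more of these pairs are edges is at most $(3e\kappa\alpha)^{1.05N}$.

Choose $\alpha$ so small that $(3/\alpha)(3e\kappa\alpha)^{1.05}<1$. Then w.h.p.\ no assignment has that many such edges, which contradicts Eq.~(\ref{close}). \epf

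The lemma holds for all time intervals at once. It therefore also applies to the final periodic orbit of a finite network, whenever that orbit is active on the giant component.

\section{Extent of the absorbing phase}

To use Lemma 2 at the transition we need $\epsilon_c\ge0.51\kappa$. We obtain this from an exact recursion on the tree.

A \emph{branch} consists of a node, called its top, and all descendants of that node. The top also has an edge to its parent. Let the parent topple exactly $x\ge0$ times, and relax the nodes at distance less than $d$ from the top, with all deeper nodes frozen. Let $R_d(x)$ be the number of topplings of the top, with $R_0=0$. The net flow to the parent is
\[
Z_d(x)=R_d(x)-x .
\]
By least action, $Z_d(x)$ is nondecreasing in $d$. It is nonincreasing in $x$, because adding one to all toppling numbers of the parent and the relaxed nodes keeps those nodes inactive.

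Similarly, on $\II$, let $U_d$ be the number of topplings of $o$ when the ball of radius $d$ is relaxed. Nodes outside that ball cannot influence $u_o(d)$, so $u_o(d)\le U_d$.

For a node with initial height $h$ and children $c$, define
\[
W_r=h+\sum_c\,[Z^c_d(r-1)-1],\qquad r\ge1 ,
\]
which is nonincreasing in $r$. Equation~(\ref{height}) and least action give
\begin{equation}
R_{d+1}(x)\ge r\iff W_r\ge r-x,\qquad\quad U_d\ge r\iff W_r\ge0 .
\label{rec}
\end{equation}

Set $\epsilon=0.51\kappa$. We claim that $R=R_d$ satisfies, for every $d$,
\begin{equation}
\begin{gathered}
\PP(R(0)\ge1)\le0.22,\qquad \kappa\PP(R(0)\ge2)\le0.25,\qquad \kappa\EE(R(0)-2)^+\le0.06,\\
\EE\,2^{R(1)}\le1.59,\qquad \EE\,2^{R(2)}\le1.98 .
\end{gathered}
\label{inv}
\end{equation}
This is clear for $d=0$. We assume it for $d$ and bound $W_2$, $W_3$ and $W_1$ in turn.

\emph{Repeated topplings.} The moments $\mu_r=\EE\,2^{W_r}=\exp[\epsilon+\kappa(2^{-r}\EE\,2^{R(r-1)}-1)]$ satisfy
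\[
\mu_2\le e^{-0.0925\kappa}\le4/\kappa,\qquad \mu_3\le e^{-0.2425\kappa}\le0.9/\kappa .
\]
Under the measure weighted by $2^{W_r}/\mu_r$, the height $h$ is Poisson with mean $2\epsilon\ge10.2$ and is independent of the children. The largest atom of a Poisson law is nonincreasing in its mean, and it is below $1/8$ at mean $10.2$. Thus $\PP(W_r=n)\le2^{-n}\mu_r/8$, and
\begin{equation}
\PP(W_r\ge j)\le2^{-j}\mu_r/4,\qquad r=2,3 .
\label{tail}
\end{equation}

\emph{First topplings.} Write $W_1=P_1-P_2+V$, where
\[
P_1=h+\#\{c:R^c(0)\ge2\},\qquad P_2=\#\{c:R^c(0)=0\},\qquad V=\sum_c(R^c(0)-2)^+ .
\]
Here $P_1$ is Poisson with mean at most $\lambda_1=0.535\kappa$. The variable $P_2$ is Poisson with mean at least $\lambda_2=0.78\kappa$, is independent of $(P_1,V)$, and has atoms below $0.143$. Since $\EE V\le0.06$,
\[
\PP(W_1\ge j)\le\PP(X\ge j)+0.009,
\]
where $X$ is the difference of independent Poisson($\lambda_1$) and Poisson($\lambda_2$) variables.

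For $j\le1$ the worst case is $\kappa=10$. Indeed, the law $\pi_j$ of $X$ is log-concave and obeys $\lambda_1\pi_0=\pi_1+\lambda_2\pi_2$. So $y=\pi_1/\pi_0$ satisfies $\lambda_1\le y+\lambda_2y^2$, which forces $y\ge\lambda_1/\lambda_2$ because $\lambda_2>\lambda_1+1$. Log-concavity then gives $\kappa\,\partial_\kappa\PP(X\ge j)=\lambda_1\pi_{j-1}-\lambda_2\pi_j\le0$.

\begin{table}[h]
\caption{Poisson($5.35$) probabilities $p_n$ and Poisson($7.8$) distribution function $F_n$, in thousandths and rounded up. The remaining mass is $\sum_{n\ge13}p_n<0.004$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{c|cccccccccccccc}
$n$&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
$p_n$&5&26&68&122&163&174&155&119&80&47&26&13&6&\\
$F_n$&1&4&17&49&112&211&339&482&621&742&836&902&946&972
\end{tabular}
\end{ruledtabular}
\end{table}

At $\kappa=10$, Table~\ref{tab} bounds $\PP(X\ge j)=\sum_np_nF_{n-j}$ by $0.211$, $0.300$ and $0.404$ for $j=1,0,-1$. Therefore
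\begin{equation}
\PP(W_1\ge1)\le0.22,\qquad\PP(W_1\ge0)\le0.31,\qquad\PP(W_1\ge-1)\le0.42 .
\label{first}
\end{equation}

\emph{Closing the induction.} Now let $R=R_{d+1}$. The first bound in Eq.~(\ref{inv}) follows from Eqs.~(\ref{rec}) and (\ref{first}). Since $W_r\le W_3$ for $r\ge3$, Eq.~(\ref{tail}) gives $\PP(R(0)\ge2)\le\mu_2/16$ and $\EE(R(0)-2)^+\le\mu_3/16$. These imply the next two bounds. Finally, $2^{R(x)}=1+\sum_{r\ge1}2^{r-1}\mathbf 1\{R(x)\ge r\}$, and the terms with $r\ge3$ sum to at most $2^{W_3+x}$. Hence
\[
\EE\,2^{R(1)}\le1.31+\tfrac14\mu_2+2\mu_3\le1.59,\qquad
\EE\,2^{R(2)}\le1.42+\tfrac12\mu_2+4\mu_3\le1.98 .
\]

This proves the claim. By Eqs.~(\ref{rec}) and (\ref{first}), $\PP(\II,\,U_d\ge1)\le0.31$ for all $d$. So $m_t=0$ for all $t$, and $a_+=0$ by Eq.~(\ref{median}). Part (i) of the theorem is proved.

\section{Slowing down at the transition}

The remaining step shows that one very quiet moment forces a small mean activity, even after a few grains are added.

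\stat{Proposition}{For every $\alpha>0$ there is $\delta>0$ with the following property. Let $\kappa/2\le\epsilon'\le\epsilon\le2\kappa$ and $\epsilon-\epsilon'\le\delta$. If $\rho(t_*)\le\delta$ at density $\epsilon'$ for some time $t_*$, then $a_+(\epsilon)\le\alpha$.}

We obtain the heights $h$ at density $\epsilon$ by adding independent Poisson($\epsilon-\epsilon'$) numbers of \emph{extra grains} to the heights $h'$ at density $\epsilon'$. The \emph{reference state} is the system $h'$ at time $t_*$, with toppling numbers $u^*$ and median $m$. The quantities $R_d$, $Z_d$ and $U_d$ refer to $h$. We fix a small $\eta\le0.1$, depending only on $\kappa$ as required by Lemmas 3 and 4, and put $H=H(\eta)$.

The shifted vectors $u^*+n$ will serve as barriers. Wherever a barrier is crossed far from the few nodes that perturb it, there must be a long path of crossings. On that path, many nodes are either far ahead in the system $h$ or far behind in the reference state. We show that both alternatives are unlikely.

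\subsection{Nodes that are ahead}

The first estimate uses a recursive inequality of the kind that governs parking on trees \cite{Parking}.

\stat{Lemma 3}{If $\eta$ is small enough, $x\ge0$ and $\PP(\II,\,U_d>x)\le2\eta$, then $\xi=h+\sum_cZ^c_d(x)$ satisfies $\EE\,1.05^{\xi}\le e^{-0.8\kappa}$. Here the sum runs over a Poisson($\kappa$) number of independent branches.}

\pf Suppose that $o$ has height $80$ and exactly one child, whose branch is infinite and has $Z_d(x)>-80$. Then $U_d>x$ by Eq.~(\ref{rec}). So $\PP(Z_d(x)>-80)\le q+C\eta\le0.05$, and the same bound holds at all smaller depths.

If $j\ge1$ and $Z_j(x)=z\ge0$, the final height of the top is $h-z+\sum_cZ^c_{j-1}(x+z)\ge0$. Hence $z\le h+\sum_cZ^c_{j-1}(x)$. For $j\le d$, the moments $f_j=\EE\,1.05^{Z_j(x)}$ therefore obey
\[
f_j\le\exp[0.05\epsilon+\kappa(f_{j-1}-1)]+0.05+1.05^{-80},
\]
where the first term is absent for $j=0$. As $1.05^{-80}<0.03$ and $\epsilon\le2\kappa$, induction gives $f_j\le0.1$. Thus $\EE\,1.05^\xi=\exp[0.05\epsilon+\kappa(f_d-1)]\le e^{-0.8\kappa}$. \epf

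\subsection{Nodes that are behind}

Call a node \emph{shallow} if $u^*=m-H$ and \emph{deep} if $u^*<m-H$. A \emph{pit} is a connected component of the set of shallow and deep nodes. A \emph{defect} is a node that has an extra grain, or is active in the reference state, or lies in a pit that is infinite or contains such an active node.

\stat{Lemma 4}{For small enough $\eta$ the following hold, uniformly in $\epsilon$, $\epsilon'$ and $t_*$.
\begin{enumerate}
\item[(a)] The probability that there is a path $o,v_1,\dots,v_\ell$ with no defect and at least $\ell/2$ deep nodes is at most $3\,(0.77)^\ell$.
\item[(b)] $\PP(\II,\ o\text{ is a defect})\to0$ as $\delta\to0$.
\end{enumerate}}

\pf Let $S$ be a finite union of finite pits without active nodes, and let $d_v$ be the degree of $v$ within $S$. Each $v\in S$ satisfies $h'_v\le\sum_{j\sim v}(1+u^*_v-u^*_j)-1$. Call a shallow node \emph{plain} if it has no deep neighbor. Then
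\begin{equation}
h'_v\le d_v-1\ \ (v\text{ plain}),\qquad
\sum_{v\in S\text{ not plain}}(d_v-1-h'_v)\ \ge\sum_{v\in S\text{ deep}}(k_v-d_v).
\label{pit}
\end{equation}
In the second inequality, the differences of $u^*$ inside $S$ cancel or vanish. Each edge leaving $S$ contributes at most $0$ at a shallow node and at most $-1$ at a deep node.

Fix a candidate set $S$, its internal edges and its deep nodes. We bound the probability of Eq.~(\ref{pit}) using Markov's inequality with base $3$ for the sum. Since $\epsilon'\ge\kappa/2$, it is at most $\prod_{v\in S}\omega_v$, where
\[
\omega_v=\begin{cases}
\PP[\text{Poisson}(\kappa/2)\le d_v-1]&\text{for plain nodes},\\
3^{d_v-1}e^{-\kappa/3}&\text{for other shallow nodes},\\
3^{d_v-1}e^{-\kappa}&\text{for deep nodes}.
\end{cases}
\]
The first expression never exceeds the second.

We now sum $\prod_v\kappa\omega_v$, divided by the number of automorphisms, over all finite marked trees hanging from a parent in $S$. Let $w_1$ be this sum for a shallow top with a shallow parent, $w_2$ for a shallow top with a deep parent, and $w_3$ for a deep top. Put $g=\kappa e^{-\kappa/3}\le0.357$. Decomposing at the top shows that these sums form the least nonnegative solution of
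\begin{equation}
\begin{aligned}
w_1&=\kappa\sum_{j\ge0}\frac{w_1^j}{j!}\,\PP[\text{Poisson}(\kappa/2)\le j]+g\,e^{3w_1}(e^{3w_3}-1),\\
w_2&=g\,e^{3(w_1+w_3)},\qquad w_3=g\,e^{-2\kappa/3}e^{3(w_2+w_3)} .
\end{aligned}
\label{gf}
\end{equation}
Insert the trial values $(0.2,\,0.67,\,0.04/\kappa)$ on the right. Using $j!\ge i!\,(j-i)!$, the first term is at most $\kappa e^{0.2-\kappa/2}\sum_i(\kappa/10)^i/(i!)^2$. This decreases in $\kappa$ and is below $0.188$ at $\kappa=10$. The three right-hand sides are then at most $0.196$, $0.659$ and $0.035/\kappa$. So the trial values bound $w_1,w_2,w_3$, and they still do so if every $\omega_v$ is multiplied by $1.01$.

(a) Given the path, let $S$ be the union of the pits that meet it, and sum over the candidates for $S$. A path node has at most two path neighbors. Together with its side trees in $S$, it contributes at most $3w_2/\kappa\le0.21$ if it is shallow and at most $3w_3/\kappa\le0.12/\kappa^2$ if it is deep. It contributes $1$ if it lies outside $S$. Giving each deep path node an additional factor $9\kappa^2$, we bound the expected number of paths in (a) by
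\[
\kappa^\ell(9\kappa^2)^{-\ell/2}(1+0.21+1.08)^{\ell+1}\le3\,(0.77)^\ell .
\]

(b) To control infinite pits, we return to the finite network with Poisson heights. Let $S$ be the union of the pits in the giant component with at least $L\ge2$ nodes, and write $n=|S|=xN$. W.h.p.\ $x\le2\eta$, and the giant component has at most $2\delta N$ active nodes.

The first condition in Eq.~(\ref{pit}) can fail only at active nodes, and the second holds up to an error $C\sqrt\delta\,N$ by Eq.~(\ref{small}). Each plain weight is at least $e^{-\kappa/2}$. Choosing the exceptional nodes and allowing for these errors therefore costs a factor $e^{\gamma(\delta)N}$, where $\gamma(\delta)\to0$ as $\delta\to0$.

Choose a spanning forest of $S$, with one tree per pit, that joins each shallow non-plain node to a deep neighbor. This is possible because one such edge per node gives disjoint stars. The plain nodes can then be read off the marked forest. A given forest with $j$ trees is present with probability $(\kappa/N)^{n-j}$. Each further edge in $S$ multiplies $\prod\omega_v$ by at most $(1+\kappa/2)^2$, so averaging over these edges costs $e^{Cxn}$. A deep node has $N-n$ possible neighbors outside $S$, which costs another factor $e^{Cxn}$.

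By the bounds on Eq.~(\ref{gf}) with the spare factor $1.01$, the marked forests with $n$ nodes and $j$ trees have total weight at most $1.01^{-n}N^j/j!$. Summing over $j\le n/L$, the expected number of admissible sets of size $n$ is at most
\[
e^{\gamma(\delta)N}\left[1.01^{-1}\,e^{Cx}\,(eL/x)^{1/L}\right]^n .
\]
Take $\eta$ so small that $e^{2C\eta}<1.005$. Given $x_0>0$, choose $L$ large and then $\delta$ small. The bound is then exponentially small for all $x\in[x_0,2\eta]$, so $|S|\le x_0N$ w.h.p. Smaller pits containing an active node cover at most $2L\delta N$ nodes. All these events are local, so in the limit the probability in (b) is at most $x_0+2L\delta+2\delta$. Since $x_0$ was arbitrary, (b) follows. \epf

\subsection{Proof of the proposition}

For $d,n\ge0$ put $B(d,n)=\PP(\II,\,U_d>u^*_o+n)$. Fix an integer $J\ge2H/\alpha$. We show that for small enough $\delta$, and all $d$ and $n$,
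\begin{equation}
B(d,n)\le\eta\quad\Longrightarrow\quad B(d+J,\,n+2H)\le\eta .
\label{step}
\end{equation}

Write $n'=n+2H$. Call a node $v$ \emph{clean} if it is not a defect and every neighbor $c$ satisfies $R^c_d(u^*_v+n')\le u^*_c+n'$, where the branch of $c$ points away from $v$. Suppose that all nodes within distance $J$ of $o$ are clean. Assign the toppling numbers $u^*+n'$ to them, and relax the branches beyond them to depth $d$. Every node in the ball of radius $d+J$ is then inactive, so $U_{d+J}\le u^*_o+n'$ by least action. By Eq.~(\ref{mt}), it suffices to show that $p=\PP(\II,\ o\text{ is not clean})$ tends to zero with $\delta$, uniformly over $d,n$ with $B(d,n)\le\eta$.

Put $x=m+n+H$. Lemma 1 and $B(d,n)\le\eta$ give $\PP(\II,\,U_d>x)\le2\eta$, so Lemma 3 applies.

Fix $G$ and $\ell$. Suppose that $o$ is not clean, that there is no defect within distance $\ell$, and that $u^*_o-u^*_c\le G$ for every child $c$. Some child $v_1$ then has $u_{v_1}>u^*_{v_1}+n'$, where $u$ denotes the toppling numbers of its branch, relaxed to depth $d$ with parent value $u^*_o+n'$.

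Consider the component of $\{u>u^*+n'\}$ containing $v_1$. It must contain a defect. Otherwise we could lower $u$ to $u^*+n'$ on it and keep all relaxed nodes inactive, contradicting least action. The component therefore contains a descending path $v_1,\dots,v_\ell$. Each node of this path is either deep or has $u>m-H+n'=x$.

If at least half of these nodes are deep, Lemma 4(a) applies. Otherwise the set $Q=\{v_i:u_{v_i}>x\}$ has at least $\ell/2$ elements. We sum the final heights over $Q$ using Eq.~(\ref{height}). Flows within $Q$ cancel, and other path nodes contribute negatively. The root contributes at most $G$. A side branch $c$ of $v\in Q$ contributes at most $Z^c_d(u_v)\le Z^c_d(x)$. As heights are nonnegative,
\[
\sum_{v\in Q}\xi_v\ge-G,\qquad \xi_v=h_v+\sum_{\text{side branches }c}Z^c_d(x).
\]
Along a given path, the $\xi_v$ are independent copies of the variable in Lemma 3. Summing over paths and over subsets $Q$ bounds the probability of this alternative by $1.05^G(2\kappa e^{-0.4\kappa})^\ell\le1.05^G(0.37)^\ell$. Altogether,
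\[
p\le\PP\big(\II,\,\max_c(u^*_o-u^*_c)>G\big)+1.05^G(0.37)^\ell+3\,(0.77)^\ell
+\PP(\II,\text{ a defect within distance }\ell).
\]
The first term is uniformly small for large $G$, by Lemma 1 and Eq.~(\ref{mt}). The next two are then small for large $\ell$. The last is then small for small $\delta$, by Lemma 4(b) and Eq.~(\ref{mt}). This proves Eq.~(\ref{step}).

If $o$ has no extra grain and is inactive in the reference state, then $U_0\le u^*_o$. So $B(0,0)\le2\delta\le\eta$, and by induction $B(jJ,2Hj)\le\eta$ for all $j$. Since $u_o(jJ)\le U_{jJ}$ and $2\eta<(1-q)/2$, the medians at density $\epsilon$ satisfy $m_{jJ}\le m+H+2Hj$. They are nondecreasing in time, so Eq.~(\ref{median}) gives $a_+(\epsilon)\le2H/J\le\alpha$. \epf

\subsection{Proof of parts (ii) and (iii)}

Given $\alpha$, take $\delta\le0.1$ from the proposition and put $\epsilon'=\epsilon_c-\delta/2$. Then $\epsilon'\ge\kappa/2$ by (i). Since $a_-(\epsilon')=0$, there is a time with $\rho\le\delta$ at density $\epsilon'$. Hence $a_+(\epsilon_c+\delta/2)\le\alpha$, which proves (iii).

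Now let $\epsilon_c<\epsilon\le2\kappa$, so that $a_+(\epsilon)>0$. The proposition with $\epsilon'=\epsilon$ and $\alpha=a_+(\epsilon)/2$ provides $\delta>0$ such that $\rho(t)>\delta$ for all $t$. Take $A$ from Lemma 2, and put $\eta'=\min(A/2,\delta/4)$ and $H'=H(\eta')$. By Lemma 1,
\[
\delta T\le\EE[u_o(t+T)-u_o(t);\II]\le m_{t+T}-m_t+2H'+2\eta'T .
\]
For $T\ge8H'/\delta$ this gives $m_{t+T}-m_t\ge2H'$ for every $t$. By Lemma 1 again, the limiting density of giant-component nodes that do not topple during these $T$ steps is at most $2\eta'\le A$. Lemma 2 applies because $\epsilon>0.51\kappa$. Letting $N\to\infty$ gives $\rho\ge A$ at one of the $T$ steps. This proves (ii). \epf

\section{Conclusion}

We have proved that the BTW-FES on an ER network with $\langle k\rangle\ge10$ has sustained macroscopic oscillations just above its transition, confirming the main observation of Ref.~\cite{Fazli}. At a supercritical Hopf bifurcation, the amplitude would tend to zero and the period would stay finite. Here the amplitude stays bounded below and the mean period diverges, by Eq.~(\ref{freq}). This is the behavior of an infinite-period bifurcation, as at the edge of a locked phase in the circle map of the complete graph \cite{Levine}. The transition is thus continuous in the mean activity, while the height of the bursts does not vanish.

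The result has some limits. The constant $A$ from our counting argument is far smaller than the simulated amplitude, and we have not estimated $\delta_0$ or the rate at which the period diverges. We have proved recurrence at a positive frequency, not exact periodicity. Except in Lemma 2, the limit $N\to\infty$ is taken before $t\to\infty$, and we have not proved that $\epsilon_c$ is the limit of the absorbing thresholds of finite networks. Smaller mean degrees, Watts--Strogatz networks and the adaptive rewiring of Ref.~\cite{Fazli} are left for future work.

\end{document}
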